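\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{introtheorem}{Theorem \ref{main}}
\newtheorem*{introcorollary}{Corollary \ref{equivalence}}

\title[A short proof of rank jumps in codimension 2]
{A short proof of rank jumps for $A$-hypergeometric systems of codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matusevich proved that a codimension 2 toric ideal in $n$ variables which is
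not Cohen--Macaulay has an explicit $(n-4)$-dimensional affine space of
exceptional hypergeometric parameters. We give a short proof based on one
differential operator with three terms. It uses neither logarithmic series
nor homological algebra.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $D=\C[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle$ be the Weyl
algebra, and write $\theta=(\theta_1,\dots,\theta_n)^t$, where
$\theta_j=x_j\partial_j$. Fix a $d\times n$ integer matrix $A=(a_{ij})$ whose
first row consists of ones and whose columns $a_1,\dots,a_n$ generate $\Z^d$.
Its {\em toric ideal} is
\[
I_A=\langle \partial^k-\partial^l : k,l\in\N^n,\ Ak=Al\rangle
\subseteq\C[\partial_1,\dots,\partial_n].
\]
For $\beta\in\C^d$, the {\em $A$-hypergeometric system} $H_A(\beta)$ is the
left ideal of $D$ generated by $I_A$ and the $d$ entries of $A\theta-\beta$.
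Its {\em rank} counts the independent holomorphic solutions near a generic
point. The following classical results compare the rank with $\vol(A)$, the
normalized volume of the convex hull of $a_1,\dots,a_n$.

\begin{theorem}[{\cite{GKZ}, \cite[Section 4.3]{SST}}]
\label{cohenmacaulay}
When $I_A$ is Cohen--Macaulay, $H_A(\beta)$ has rank $\vol(A)$ for every
$\beta$.
\end{theorem}

\begin{theorem}[{\cite{A}, \cite[Theorem 3.5.1]{SST}}]
\label{inequality}
For every $A$ and $\beta$ one has $\rank(H_A(\beta))\geq\vol(A)$, with equality
for generic $\beta$.
\end{theorem}

\begin{definition}
A parameter $\beta$ is {\bf exceptional} if $\rank(H_A(\beta))$ exceeds
$\vol(A)$. The exceptional parameters form the set $\mathcal{E}(A)$.
\end{definition}

Sturmfels and Takayama \cite{ST} found the first exceptional parameter, and
Cattani, D'Andrea and Dickenstein \cite{CDD} determined $\mathcal{E}(A)$ for
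$d=2$. Matusevich \cite{M} then treated codimension 2, that is, $n=d+2$. This
article gives a new proof of her main results, \cite[Theorems 4.8 and 4.9]{M},
which we combine into one statement.

\begin{introtheorem}
Let $n=d+2$, and let $B=(b_{ij})$ be an $n\times2$ matrix whose columns form a
basis of $\ker_\Z(A)$. Suppose that its first four rows have signs $(+,+)$,
$(-,+)$, $(-,-)$, $(+,-)$. Then $\rank(H_A(\beta))\geq\vol(A)+1$ for all
\[
\beta=A\,(b_{11}+b_{12}-1,\ b_{22}-1,\ -1,\ b_{41}-1,\ s_5,\dots,s_n)^t,
\qquad s_j\in\C .
\]
These parameters form an affine space of dimension $n-4$.
\end{introtheorem}

\begin{introcorollary}
If $n=d+2$, then $\mathcal{E}(A)$ is empty exactly when $I_A$ is
Cohen--Macaulay. If it is nonempty and $n>4$, it is infinite.
\end{introcorollary}

The proof in \cite{M} studies the kernel and cokernel of $\partial_3$ as a map
between two solution spaces, which requires control of logarithmic series by
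means of standard pairs and integer programs. Matusevich, Miller and Walther
\cite{MMW} later described $\mathcal{E}(A)$ for all $A$ in terms of local
cohomology, and Okuyama \cite{O} and Berkesch \cite{B} gave formulas for the
rank. The route through \cite{MMW} requires the theory of Euler--Koszul
homology and local duality, followed by a computation of local cohomology to
locate the parameters above.

Our proof exhibits an operator $P$ with three terms, independent of $\beta$,
which has two properties. First, $P$ lies in $H_A(\beta+ta_4)$ for all
$t\neq0$. By semicontinuity, the rank of $H_A(\beta)$ is then still at least
$\vol(A)$ after the equation $P$ is added. Second, when the $s_j$ are not
integers, $P$ sends one formal solution of $H_A(\beta)$ to a nonzero monomial,
so adding $P$ lowers the rank. Apart from the algebraic description of rank,
the only result on hypergeometric systems that this argument quotes is the
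inequality in Theorem \ref{inequality}.

Several ingredients come from earlier work. The four vectors and the quadrant
argument of Section \ref{parameters} are from \cite{M}, and the formal solution
is a series of the type studied in \cite[Section 3.4]{SST} and used in
\cite{M}. Semicontinuity in families, and the view of a rank jump as a failure
of flatness, are from \cite{MMW}. For curves, Berkesch, Forsg{\aa}rd and
Matusevich \cite{BFM} explain rank jumps by solutions that fail to deform along
a line of parameters. The model for $P$ is an operator known from the example
of Sturmfels and Takayama, recalled in Section \ref{examples}. Our contribution
is to construct $P$ in general and to derive the jump from it directly.

Section \ref{families} proves the semicontinuity that we need.
Section \ref{parameters} sets up the parameters, and Section \ref{operator}
constructs $P$ and proves the theorem. Section \ref{examples} gives two
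examples.

\section{Holonomic Rank in Families}
\label{families}

Let $K=\C(x_1,\dots,x_n)$ and $R=K\langle\partial_1,\dots,\partial_n\rangle$.
The rank of a holonomic left ideal $I\subseteq D$ is
\[
\rank(I)=\dim_K R/RI ;
\]
see \cite[Corollary 1.4.14, Theorem 1.4.19]{SST}. We work with this description
throughout. The next lemma is a known consequence of \cite[Theorem 2.6]{MMW}
and of the finiteness statement behind the holonomicity of $H_A(\beta)$ (see
\cite{A,BGM}). We include a proof. Its first paragraph is the classical
differentiation argument from projective duality.

\begin{lemma}
\label{semicontinuity}
Let $Q\in D$. The function $\beta\mapsto\rank(H_A(\beta)+DQ)$ is finite, and
for each $r$ the set where it is at least $r$ is Zariski closed in $\C^d$.
\end{lemma}

\begin{proof}
Let $J\subseteq K[\xi_1,\dots,\xi_n]$ be generated by the symbols of the
generators of $H_A(\beta)$, namely the binomials $\xi^k-\xi^l$ with $Ak=Al$ and
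the linear forms $\sum_j a_{ij}x_j\xi_j$. We claim that the origin is the only
zero of $J$ over the algebraic closure $\overline K$. Let $\xi$ be a zero, with
support $\sigma$, and let $\delta$ be the extension of $\partial/\partial x_m$
to $\overline K$. If $w\in\Z^n$ is supported in $\sigma$ and $Aw=0$, then
$\xi^w=1$, so $\sum_{j\in\sigma}w_j\,\delta(\xi_j)/\xi_j=0$. By linearity, the
last equation holds for all $w\in\overline K^{\,n}$ supported in $\sigma$ with
$Aw=0$. Taking $w_j=x_j\xi_j$ gives $\sum_jx_j\delta(\xi_j)=0$. Applying
$\delta$ to $\sum_jx_j\xi_j=0$ now gives $\xi_m=0$. As $m$ was arbitrary, the
claim follows.

By the Nullstellensatz, $J$ contains all monomials of some degree $N$. Adjoin
central variables $y_1,\dots,y_d$ to $R$, and let $M$ be the quotient of $R[y]$
by the left ideal generated by $I_A$, $A\theta-y$ and $Q$. In $M$, each
$\partial^k$ with $|k|\geq N$ equals an operator of lower order in $\partial$.
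Hence $M$ is a finitely generated $K[y]$-module. Its fiber at $y=\beta$ is
$R/R(H_A(\beta)+DQ)$. This fiber has finite dimension, and the dimension is at
least $r$ exactly when the minors of a certain size of a presentation matrix of
$M$ vanish at $\beta$. Expanding their coefficients in a $\C$-basis of $K$
turns this condition into polynomial equations over $\C$.
\end{proof}

\section{The parameters in codimension $2$}
\label{parameters}

For the rest of the article $n=d+2$ and $L=\ker_\Z(A)$. Let $B$ be a matrix
whose columns $B_1,B_2$ form a basis of $L$. Its rows $b_1,\dots,b_n\in\Z^2$
are called a {\em Gale diagram} of $A$. The following criterion of Peeva and
Sturmfels is needed only for Corollary \ref{equivalence}.

\begin{theorem}[\cite{PS}]
\label{gale}
The ideal $I_A$ fails to be Cohen--Macaulay if and only if some Gale diagram of
$A$ has a point in each of the four open quadrants.
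\end{theorem}

We assume that $b_1,b_2,b_3,b_4$ have signs $(+,+)$, $(-,+)$, $(-,-)$, $(+,-)$.
In particular, $b_1$ and $b_2$ are linearly independent, so
\begin{equation}
\label{independent}
Aw=0\ \text{ and }\ w_1=w_2=0\quad\Longrightarrow\quad w=0 .
\end{equation}
Write $w=w_+-w_-$ for the decomposition of an integer vector into its positive
and negative parts, and $e_1,\dots,e_n$ for the unit vectors.

\begin{construction}
\label{construction}
With $e=e_1+e_2+e_3+e_4$, set
\begin{align*}
u^{(1)}&=B_{1-}+B_{2-}-e, & u^{(2)}&=B_{1+}+B_{2-}-e,\\
u^{(3)}&=B_{1+}+B_{2+}-e, & u^{(4)}&=B_{1-}+B_{2+}-e.
\end{align*}
For $\alpha=(0,0,0,0,\alpha_5,\dots,\alpha_n)^t\in\C^n$, set
$\beta=A(u^{(3)}+\alpha)$.
\end{construction}

The first four entries of $u^{(3)}$ are $b_{11}+b_{12}-1$, $b_{22}-1$, $-1$ and
$b_{41}-1$. So these $\beta$ are exactly the parameters in the main theorem.

\begin{lemma}
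\label{quadrants}
The four vectors $u^{(i)}$ are congruent modulo $L$, and:
\begin{enumerate}
\item $u^{(i)}+e_i$ lies in $\N^n$, and its $i$-th entry is $0$;
\item every $w\in u^{(3)}+L$ has a negative entry among $w_1,\dots,w_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u^{(i)}=u^{(3)}-Bz^{(i)}$, where $z^{(1)},\dots,z^{(4)}$ are $(1,1)$,
$(0,1)$, $(0,0)$, $(1,0)$. The two signs in the definition of $u^{(i)}$ are
opposite to those of $b_i$. Hence the nonnegative vector $u^{(i)}+e$ has $i$-th
entry zero, and its other entries among the first four are positive. This
gives (1).

Let $w=u^{(3)}-Bz$ with $z\in\Z^2$. Each coordinate of $z$ is either $\geq1$ or
$\leq0$. So for some $i\leq4$, the vector $z-z^{(i)}$ lies in the closed
quadrant containing $b_i$. Then $w_i=-1-b_i\cdot(z-z^{(i)})<0$, which
gives (2).
\end{proof}

\section{The operator $P$}
\label{operator}

Since $b_1,b_2$ are independent, there are unique row vectors
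\[
c=(c_1,c_2,1,0,0,\dots,0),\qquad c'=(c_1',c_2',0,1,0,\dots,0)
\]
with $cB=c'B=0$. Both belong to the row space of $A$. Define
\[
P=\sum_{i=1}^3c_i\,x_i\,\partial^{u^{(i)}+e_i}.
\]
By Lemma \ref{quadrants}(1), $P$ is an element of $D$.

\begin{proposition}
\label{nearby}
Let $\beta$ be as in Construction \ref{construction} and let $t\in\C$. Then
$H_A(\beta+ta_4)$ contains $\partial_1P,\dots,\partial_4P$ and $tP$.
\end{proposition}

\begin{proof}
Put $H=H_A(\beta+ta_4)$, $E=c\cdot(\theta-u^{(3)})$ and
$E'=c'\cdot(\theta-u^{(3)})$. Since $\beta+ta_4=A(u^{(3)}+\alpha+te_4)$, the
ideal $H$ contains $E$ and $E'-t$. Replacing $u^{(3)}$ by any $u^{(i)}$ changes
neither $E$ nor $E'$. We use the commutation rule
$\theta_j\,x^k\partial^l=x^k\partial^l\,(\theta_j+k_j-l_j)$.

Let $j\leq4$. The monomials $\partial^{u^{(i)}+e_i+e_j}$ and
$\partial^{u^{(j)}+e_j+e_i}$ are congruent modulo $I_A$. So, modulo $DI_A$,
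\begin{align*}
\partial_jP
&=\sum_{i=1}^3c_ix_i\partial^{u^{(i)}+e_i+e_j}+c_j\partial^{u^{(j)}+e_j}\\
&\equiv(c\cdot\theta+c_j)\,\partial^{u^{(j)}+e_j}
=\partial^{u^{(j)}+e_j}E .
\end{align*}
Thus $\partial_jP\in H$. The commutation rule also gives
\[
PE'=(c'\cdot\theta)P=\sum_{j=1}^4c'_jx_j\,\partial_jP\in H .
\]
Therefore $tP=PE'-P(E'-t)\in H$.
\end{proof}

\begin{proposition}
\label{special}
If none of $\alpha_5,\dots,\alpha_n$ is an integer, then
$P\notin RH_A(\beta)$.
\end{proposition}

\begin{proof}
The formal sums of monomials $x^w$, $w\in\alpha+\Z^n$, with arbitrary complex
coefficients form a $D$-module under termwise operations. We construct a
solution of $H_A(\beta)$ in this module.

Choose a nowhere vanishing function $g\colon\C\to\C$ with $zg(z)=g(z-1)$ for
all $z\neq0$. For instance, take $g(-m)=(-1)^{m-1}(m-1)!$ at the negative
integers and $g(z)=1/\Gamma(z+1)$ elsewhere. Put
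$[w]=\prod_jg(w_j)x_j^{w_j}$ and
\[
\Omega=\{w\in\alpha+\Z^n : w_1,w_2,w_4\geq0,\ w_3<0\}.
\]
For $w\in\Omega$, we have $w_j=0$ exactly when $w-e_j\notin\Omega$. It follows
that, for $k\in\N^n$, the derivative $\partial^k[w]$ equals $[w-k]$ if
$w-k\in\Omega$, and vanishes otherwise. Let
\[
\phi=\sum_{w\in\Omega,\ Aw=\beta}[w].
\]
Suppose that $w'\in\Omega$ and $A(w'+k)=\beta$. Then $w'+k-\alpha$ lies in
$u^{(3)}+L$, and its entries in positions $1,2,4$ are nonnegative. So
$w'+k\in\Omega$ by Lemma \ref{quadrants}(2). Consequently
\[
\partial^k\phi=\sum_{w'\in\Omega,\ Aw'=\beta-Ak}[w'] ,
\]
which depends only on $Ak$. Thus $I_A$ annihilates $\phi$. So does
$A\theta-\beta$, term by term, and hence $H_A(\beta)\phi=0$.

All exponents of $P\phi$ lie in $\alpha+L$. Their first two entries vanish,
because $\partial_1P\phi=\partial_2P\phi=0$ by Proposition \ref{nearby} with
$t=0$. By (\ref{independent}), $P\phi=\lambda x^\alpha$ for some
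$\lambda\in\C$. The first two terms of $P$ produce only negative powers of
$x_3$ from $\phi$, so they do not contribute to $\lambda$. The third term sends
the summand $[u^{(3)}+\alpha]$ of $\phi$ to $x_3[\alpha-e_3]$, a nonzero
multiple of $x^\alpha$. Hence $\lambda\neq0$.

If $P\in RH_A(\beta)$, then clearing denominators gives $fP\in H_A(\beta)$ for
some nonzero $f\in\C[x]$. Then $0=fP\phi=\lambda fx^\alpha$, a contradiction.
\end{proof}

\begin{theorem}
\label{main}
Every $\beta$ in Construction \ref{construction} satisfies
\[
\rank(H_A(\beta))\geq\vol(A)+1 .
\]
These parameters form an affine space of dimension $n-4$.
\end{theorem}

\begin{proof}
For $t\neq0$, Proposition \ref{nearby} and Theorem \ref{inequality} give
\[
\rank(H_A(\beta+ta_4)+DP)=\rank(H_A(\beta+ta_4))\geq\vol(A).
\]
By Lemma \ref{semicontinuity}, the left-hand side is at least $\vol(A)$ for
$t=0$ as well. If none of $\alpha_5,\dots,\alpha_n$ is an integer,
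Proposition \ref{special} then yields
\[
\rank(H_A(\beta))>\rank(H_A(\beta)+DP)\geq\vol(A).
\]
Such $(\alpha_5,\dots,\alpha_n)$ are Zariski dense in $\C^{n-4}$, so
Lemma \ref{semicontinuity} with $Q=0$ extends the bound to all $\alpha$.
Finally, $\alpha\mapsto A\alpha$ is injective by (\ref{independent}), which
gives the dimension.
\end{proof}

\begin{corollary}
\label{equivalence}
If $n=d+2$, then $\mathcal{E}(A)$ is empty exactly when $I_A$ is
Cohen--Macaulay. If it is nonempty and $n>4$, it is infinite.
\end{corollary}

\begin{proof}
The Cohen--Macaulay case is Theorem \ref{cohenmacaulay}. In the other case,
Theorem \ref{gale} provides a Gale diagram with the required signs after the
columns of $A$ are reordered, and Theorem \ref{main} applies.
\end{proof}

\section{Examples and Remarks}
\label{examples}

The example of Sturmfels and Takayama is
\[
A=\begin{pmatrix}1&1&1&1\\0&1&3&4\end{pmatrix},
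\]
with exceptional parameter $(1,2)^t$. It is known from computations on this
example (see \cite{ST,SST} and \cite[Example 3.11]{RSSW}) that $H_A(\beta)$
contains
\begin{multline*}
(\beta_2-2)x_1\partial_2^2+(\beta_2-\beta_1-1)x_2\partial_1\partial_3\\
+(\beta_2-3\beta_1+1)x_3\partial_2\partial_4
+(\beta_2-4\beta_1+2)x_4\partial_3^2 .
\end{multline*}
At $\beta=(1,2)^t+t\,(1,3)^t$ this operator becomes
$t\,(3x_1\partial_2^2+2x_2\partial_1\partial_3-x_4\partial_3^2)$. Up to
renumbering the variables, the expression in parentheses is $2P$. It sends the
solution $x_2^2/x_1$ of $H_A((1,2)^t)$ to the constant $6$, so it is not an
equation of the system at $t=0$.

For a line of exceptional parameters, take the example in \cite[Section 5]{M}:
\[
A=\begin{pmatrix}1&1&1&1&1\\0&1&0&1&0\\0&0&1&1&-2\end{pmatrix},
\qquad
B^t=\begin{pmatrix}1&-1&-1&1&0\\2&1&-1&-1&-1\end{pmatrix}.
\]
Writing $s=\alpha_5$, we find $\beta=(1+s,\,0,\,-1-2s)^t$ and
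\[
P=\tfrac23x_1\partial_3\partial_5-\tfrac13x_2\partial_4\partial_5
+x_3\partial_1^2 .
\]
Up to a scalar, the series of Proposition \ref{special} is
\[
\phi=\sum_{m\geq0}\frac{(2m)!\;s(s-1)\cdots(s-m+1)}{(3m+2)!}\,
x_1^{3m+2}x_3^{-2m-1}x_5^{s-m}.
\]
The sum $P\phi$ telescopes to $x_5^s$.

\medskip

The proof never needs $\phi$ to converge, since $\phi$ serves only to test
membership in an ideal. It also does without the arithmetic independence of the
$\alpha_j$ and the extra normalization of $b_2$ and $b_4$ assumed in \cite{M}.
It does not determine all of $\mathcal{E}(A)$ or the exact size of the jump;
for those we refer to \cite{MMW} and \cite{B}.

\begin{thebibliography}{99}

\bibitem{A}
A.~Adolphson, {\em Hypergeometric functions and rings generated by monomials},
Duke Math. J. {\bf 73} (1994), 269--290.

\bibitem{B}
C.~Berkesch, {\em The rank of a hypergeometric system},
Compos. Math. {\bf 147} (2011), 284--318.

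\bibitem{BFM}
C.~Berkesch Zamaere, J.~Forsg{\aa}rd and L.~F.~Matusevich,
{\em Hypergeometric functions for projective toric curves}, arXiv:1412.3957.

\bibitem{BGM}
C.~Berkesch, S.~Griffeth and E.~Miller,
{\em Systems of parameters and holonomicity of $A$-hypergeometric systems},
arXiv:1302.0048.

\bibitem{CDD}
E.~Cattani, C.~D'Andrea and A.~Dickenstein,
{\em The $A$-hypergeometric system associated with a monomial curve},
Duke Math. J. {\bf 99} (1999), 179--207.

\bibitem{GKZ}
I.~M.~Gel'fand, A.~V.~Zelevinsky and M.~M.~Kapranov,
{\em Hypergeometric functions and toral manifolds},
Funct. Anal. Appl. {\bf 23} (1989), 94--106.

\bibitem{M}
L.~F.~Matusevich, {\em Rank jumps in codimension 2 $A$-hypergeometric systems},
J. Symbolic Comput. {\bf 32} (2001), 619--641. Theorem numbers refer to
arXiv:math/0009148.

\bibitem{MMW}
L.~F.~Matusevich, E.~Miller and U.~Walther,
{\em Homological methods for hypergeometric families},
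J. Amer. Math. Soc. {\bf 18} (2005), 919--941.

\bibitem{O}
G.~Okuyama, {\em $A$-hypergeometric ranks for toric threefolds},
Int. Math. Res. Not. (2006).

\bibitem{PS}
I.~Peeva and B.~Sturmfels, {\em Syzygies of codimension 2 lattice ideals},
Math. Z. {\bf 229} (1998), 163--194.

\bibitem{RSSW}
T.~Reichelt, M.~Schulze, C.~Sevenheck and U.~Walther,
{\em Algebraic aspects of hypergeometric differential equations},
arXiv:2004.07262.

\bibitem{SST}
M.~Saito, B.~Sturmfels and N.~Takayama,
{\em Gr\"obner Deformations of Hypergeometric Differential Equations},
Springer, Berlin, 2000.

\bibitem{ST}
B.~Sturmfels and N.~Takayama,
{\em Gr\"obner bases and hypergeometric functions},
in Gr\"obner Bases and Applications (Linz, 1998),
Cambridge Univ. Press, 1998, 246--258.

\end{thebibliography}

\end{document}
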